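# Time-uniform estimates for fully adaptive and annealed Feynman–Kac particle models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the annealed particle algorithm in which the current population selects the next temperature, and with it the next mutation kernel. Giraud and Del Moral analyzed a simplified version of this algorithm and left the implementable one open. We prove a Gaussian concentration inequality for the implementable algorithm, uniformly in time. It holds when the Dobrushin coefficients of the kernels are at most some $b$ smaller than the acceptance rate $\varepsilon$, and a local entropy integral of the kernels is finite. The constants depend on these three numbers only. The inequality can fail for every $b>\varepsilon$, and the entropy term cannot be removed. For deterministic schedules and reversible kernels, we show that any fixed amount of mixing per step gives time-uniform convergence, and we find the optimal exponent.

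## Introduction

Annealed Feynman–Kac (FK) particle methods approximate a Boltzmann–Gibbs measure by cooling a population of $N$ samples through alternating selections and Markov chain mutations. In applications, each temperature is usually computed from the population itself. The potentials and the mutation kernels then depend on all earlier sampling errors. The usual semigroup analysis [6] breaks down, because it tests each local error against a function that is no longer independent of that error.

Giraud and Del Moral [11] proved time-uniform concentration for deterministic schedules. For adaptive schedules they obtained $L^p$ bounds after replacing the random kernels by their limits as $N\to\infty$, and they stated the analysis of the actual algorithm as an open problem. Laws of large numbers and central limit theorems at a fixed horizon are due to Beskos, Jasra, Kantas and Thiery [3]; see also [5, 7].

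The closest finite-sample result we know is that of Marion, Mathews and Schmidler [13]. Their next target is chosen from a finite list, their population grows with the step index $n$, and each mutation is run to a total variation accuracy of order $1/(n^2N)$. Their mixing assumption concerns only warm starts and is weaker than ours. For prescribed targets, the bounds of Schweizer [14] and of Le Fay, Chopin and Vihola [12] require a sample size that grows with the horizon. Stability estimates for prescribed flows on noncompact spaces are given in [8, 16].

The main contribution of this article is a solution of the problem of [11], within the Dobrushin framework of that paper. Temperatures range over a continuum, $N$ is fixed, and the mutation effort does not depend on $N$ or on the horizon. We expand the error around the Gibbs measure at the *random* temperature. We then bound each local error uniformly over the decisions that the algorithm may take afterwards. The cost of this uniformity is polynomial in the time lag, and the mutations provide a geometric gain. We also improve the results of [11] on deterministic schedules and on the simplified model.

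Section 1 collects notation and standard tools. Sections 2 and 3 treat deterministic schedules, and Section 4 treats adaptive ones. The counterexamples for adaptive schedules are proved in the Appendix.

## Statement of some results

We write $\eta_n^N$ for the empirical measure of the $n$th generation, $\Psi_G(\mu)(f)=\mu(Gf)/\mu(G)$, and $\operatorname{dob}(M)$ for the Dobrushin coefficient of a kernel $M$. The particle model is described in Section 1.3.

Suppose first that the potentials $G_n>0$ and the kernels $M_n$ are deterministic, with
$$\sup G_n/\inf G_n\le g,\qquad \operatorname{dob}(M_n)\le b. \tag{0.1}$$
Theorems 1 and 2 of [11] require $gb<1/2$. For annealed models, uniform convergence needs no relation between $g$ and $b$.

**Theorem 1.** *Let $g>1$ and $b,\alpha\in(0,1)$, and set $\theta=\log(1/b)/\log g$. Assume (0.1). Assume also that $M_n$ is reversible for $\eta_n:=\Psi_{G_n}(\eta_{n-1})$, and that $M_n(x,\cdot)\ge\alpha\eta_n$ for all $x$. Then, for $N\ge2$ and $\operatorname{osc}(f)\le1$,*
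$$\sup_{n\ge0}\mathbb E|\eta_n^N(f)-\eta_n(f)|\le C(g,b,\alpha)\,r_\theta(N),\qquad r_\theta(N)=\begin{cases}N^{-1/2},&\theta>1/2,\\ N^{-1/2}\log N,&\theta=1/2,\\ N^{-\theta},&\theta<1/2.\end{cases}$$
*For every $(g,b,N)$ there is a two-state model, with $\alpha=1-b$, in which the left side is at least $bN^{-\theta}/(4\mathrm e)$.*

Since independent sampling already produces errors of order $N^{-1/2}$, the exponent $\min(\theta,1/2)$ is optimal. The minorization is automatic for the simulated annealing kernels of [11]; see Section 3.

We turn to adaptive models. Let $m$ be a probability measure and $V\ge0$ a measurable function, possibly unbounded. Set
$$Z(\beta)=m(\mathrm e^{-\beta V}),\qquad \mu_\beta=Z(\beta)^{-1}\mathrm e^{-\beta V}m,\qquad s(\beta)=-\log Z(\beta).$$
Fix $\varepsilon\in(0,1)$ and a measurable family of $\mu_\beta$-invariant kernels $M_\beta$. Starting from $\beta_0^N=0$, the algorithm sets $\beta_{n+1}^N=\beta_n^N+\Delta_{n+1}^N$, where
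$$\eta_n^N\big(\mathrm e^{-\Delta_{n+1}^NV}\big)=\varepsilon. \tag{0.2}$$
The limiting schedule is defined by $Z(\beta_n)=\varepsilon^n$, and $\eta_n=\mu_{\beta_n}$. We assume that these equations have roots, as they do when $V>0$.

Selection uses $G_{n+1}^N=\mathrm e^{-\Delta_{n+1}^NV}$. The *fully adaptive model* mutates with $M_{\beta_{n+1}^N}$, and the *simplified model* mutates with $M_{\beta_{n+1}}$.

**Theorem 2.** *In the simplified model, with $b_i=\operatorname{dob}(M_{\beta_i})$, we have for $p\ge1$ and $|f|\le1$*
$$\|\eta_n^N(f)-\eta_n(f)\|_p\le\frac{B_p}{\sqrt N}\sum_{k=0}^n\prod_{i=k+1}^n\frac{2^{1/p}\,b_i}{\varepsilon},$$
*where $B_p$ is the Khintchine constant in (1.2).*

Theorem 3 of [11] assumes that $V$ is bounded with $\inf V=0$. In place of $2^{1/p}/\varepsilon$ it has $g_i(1+c_i)$, where
$$g_i=\mathrm e^{(\beta_i-\beta_{i-1})\sup V}\ge1/\varepsilon,\qquad c_i=\frac{g_i\sup V}{\varepsilon\,\eta_{i-1}(V)}>1.$$
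That factor is always larger than ours, and it tends to infinity with $i$ when $\operatorname{ess\,inf}V=0$.

For the fully adaptive model, let $\mathcal A_j=\{M_\beta: j\le s(\beta)<j+1\}$. Let $\mathcal N(\mathcal A,r)\ge1$ be the least number of sets of diameter at most $r$ that cover $\mathcal A$, for the pseudometric $\operatorname{dob}(M-M')$ of Section 1.2. Put
$$J=\int_0^1\sqrt{\log\sup_{j\ge0}\mathcal N(\mathcal A_j,bu)}\;du. \tag{0.3}$$
For example, $\operatorname{dob}(M_\beta-M_{\beta'})\le L|s(\beta)-s(\beta')|$ gives $J\le1+\sqrt{\log(1+L/b)}$. The following is our main theorem.

**Theorem 3.** *Assume that $\operatorname{dob}(M_\beta)\le b$ for all $\beta$, with $0<b<\varepsilon$, and that $J<\infty$. For a universal constant $C$, set*
$$\kappa=\frac{\varepsilon+b}{\varepsilon-b},\qquad \Lambda=C\kappa^{5/2}\Big(J+\sqrt{\log(3/b)}\Big).$$
*In the fully adaptive model, for all $n\ge0$, $N\ge1$, $y\ge0$ and $\operatorname{osc}(f)\le1$,*
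$$\mathbb P\left(|\eta_n^N(f)-\mu_{\beta_n^N}(f)|>\frac{\Lambda+\kappa\sqrt{y/2}}{\sqrt N}\right)\le\mathrm e^{-y}.$$

Corollary 13 transfers this estimate to a prescribed final temperature. Corollary 14 verifies the hypotheses for Metropolis kernels. Proposition 15 shows that the threshold $\varepsilon$, the linear dependence on $J$ and the random centering are all needed. We do not settle the boundary case $b=\varepsilon$.

## 1. Some preliminaries

### 1.1. Basic notation

The state space $E$ is Polish, and test functions are bounded and measurable. We set $\operatorname{osc}(f)=\sup f-\inf f$, $\|\mu-\nu\|_{\rm tv}=\sup_A|\mu(A)-\nu(A)|$ and $\|\mu\|_{\mathcal H}=\sup_{h\in\mathcal H}|\mu(h)|$. The letter $C$ without arguments denotes universal constants.

We shall use the following observation twice.

**(O)** If $\inf u\le0\le\sup u$ and $0\le G\le1$, then $Gu$ takes its values in $[\inf u,\sup u]$. Hence $\|Gu\|_\infty$ and $\operatorname{osc}(Gu)$ are at most $\operatorname{osc}(u)$.

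### 1.2. Dobrushin coefficients

If $L$ is a Markov kernel or a difference of two Markov kernels, let
$$\operatorname{dob}(L)=\sup\{\operatorname{osc}(Lf):\operatorname{osc}(f)\le1\}.$$
This seminorm is submultiplicative. It satisfies $\operatorname{dob}(M)=\sup_{x,y}\|\delta_xM-\delta_yM\|_{\rm tv}$ and $\operatorname{dob}(M-M')\le2\sup_x\|\delta_xM-\delta_xM'\|_{\rm tv}$.

The next lemma is classical, and its second part goes back to Aldous and Diaconis [1]. The Appendix contains a proof for general state spaces.

**Lemma 4.** *Let $P$ be $\eta$-reversible, with $\operatorname{dob}(P)\le d\le1$. Then $\eta|Pf|\le d\,\eta|f|$ whenever $\eta(f)=0$. Moreover, $P^2(x,\cdot)\ge(1-d)^2\eta$ for all $x$.*

### 1.3. The particle model

Let $\mathcal F_n$ be the history up to generation $n$, with $\mathcal F_{-1}$ trivial. The initial particles are independent with law $\nu_0=\eta_0$. Given $\mathcal F_{n-1}$, the particles $\zeta_n^1,\dots,\zeta_n^N$ are independent, and the average of their laws is
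$$\nu_n=\Psi_G(\eta_{n-1}^N)M, \tag{1.1}$$
where $(G,M)$ is the $\mathcal F_{n-1}$-measurable pair used at step $n$. This covers multinomial resampling and the acceptance–recycling selection of [11]. The local error is $W_n=\eta_n^N-\nu_n$.

### 1.4. Some inequalities for independent samples

Let $X_1,\dots,X_N$ be independent, with empirical measure $\nu^N$ and average law $\nu$. Put $W=\nu^N-\nu$. Then
$$\mathbb E\,W(f)^2\le\nu(f^2)/N,\qquad \|W(f)\|_p\le B_p\|f\|_\infty/\sqrt N, \tag{1.2}$$
where $B_p$ depends only on $p$ [6, Lemma 7.3.3].

Let $\mathcal H$ be a class of $[0,1]$-valued functions. Let $\mathsf N(\mathcal H,r)$ be the least integer such that, for every probability measure $\pi$, that many closed $L^2(\pi)$ balls of radius $r$ with $[0,1]$-valued centers cover $\mathcal H$. Put
$$I(\mathcal H)=1+\int_0^1\sqrt{\log\mathsf N(\mathcal H,r)}\,dr.$$

**Lemma 5.** *If $\mathcal H$ is separable for the uniform norm, then for $t\ge0$,*
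$$\mathbb E\exp\Big(t\big[\|W\|_{\mathcal H}-CI(\mathcal H)/\sqrt N\big]\Big)\le\mathrm e^{t^2/(8N)}.$$

*Proof.* Symmetrization and Dudley's entropy bound [15, Section 2.3 and Corollary 2.2.8] give $\mathbb E\|W\|_{\mathcal H}\le CI(\mathcal H)/\sqrt N$. Neither requires identical laws. Changing one $X_i$ changes $\|W\|_{\mathcal H}$ by at most $1/N$. The bounded differences inequality [4, Theorem 6.2 and its proof] therefore bounds the centered Laplace transform by $\mathrm e^{t^2/(8N)}$. ∎

## 2. Nonasymptotic theorems for annealed models

Throughout this section we work under the assumptions of Theorem 1. The idea is to dominate the mean of $\eta_n^N$ by a multiple of $\eta_n$. This lets us use $L^1(\eta_n)$ estimates, in which $g$ does not appear.

### 2.1. Semigroup estimates

Normalize the potentials so that $\eta_{n-1}(G_n)=1$. Then $1/g\le G_n\le g$. Define
$$Q_nf=G_nM_nf,\quad Q_{p,n}=Q_{p+1}\cdots Q_n,\quad h_{p,n}=Q_{p,n}1,\quad \phi_{p,n}(\nu)(f)=\frac{\nu(Q_{p,n}f)}{\nu(h_{p,n})}.$$
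We have $\eta_pQ_{p,n}=\eta_n$, and $\phi_{p,n}(\nu_p)=\phi_{p-1,n}(\eta_{p-1}^N)$ for $p\ge1$. Put $\rho=\alpha/g$.

**Lemma 6.** *Let $k=n-p\ge0$. Then $\rho\le h_{p,n}\le g^k$. If $\eta_n(f)=0$, then*
$$\eta_p|Q_{p,n}f|\le b^k\eta_n|f|,\qquad\|Q_{p,n}f\|_\infty\le(gb)^k\operatorname{osc}(f).$$

*Proof.* The upper bound on $h_{p,n}$ is immediate. For $p<n$, we have $h_{p,n}\ge g^{-1}\alpha\,\eta_{p+1}(h_{p+1,n})=\rho$.

If $\eta_n(f)=0$, then $\eta_{n-1}(Q_nf)=0$. Lemma 4 gives $\eta_{n-1}|Q_nf|=\eta_n|M_nf|\le b\,\eta_n|f|$, and (O) gives $\operatorname{osc}(Q_nf)\le gb\operatorname{osc}(f)$. We iterate, and note that a centered function is bounded by its oscillation. ∎

In particular, the squared $L^2$ norm of $Q_{p,n}f$ is of order at most $(gb^2)^k$. Estimates of this kind appear in [14].

### 2.2. Domination of the mean measure

The following leave-one-out argument is a counterpart of the lower bounds used for particle Gibbs kernels in [2].

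**Lemma 7.** *In the setting of Section 1.4, let $u\ge0$, and let $h>0$ satisfy $\sup h/\inf h\le R$. Then*
$$\mathbb E\,\frac{\nu^N(u)}{\nu^N(h)}\le\mathrm e^{2R/N}\,\frac{\nu(u)}{\nu(h)}.$$

*Proof.* We may assume $1\le h\le R$. Let $S_i=1+\sum_{j\ne i}h(X_j)$ and $\sigma_i=\mathbb ES_i$. Then
$$S_i\ge N,\qquad \operatorname{Var}S_i\le R\sigma_i,\qquad N\nu(h)\le\sigma_i+R\le(1+R/N)\sigma_i.$$
Therefore
$$\mathbb E\frac1{S_i}=\frac1{\sigma_i}+\mathbb E\frac{(S_i-\sigma_i)^2}{\sigma_i^2S_i}\le\frac{1+R/N}{\sigma_i}\le\frac{(1+R/N)^2}{N\nu(h)}.$$
Finally, $\nu^N(u)/\nu^N(h)\le\sum_iu(X_i)/S_i$, and $S_i$ is independent of $X_i$. ∎

Following Del Moral and Guionnet [9], we work on time windows of logarithmic length. Set
$$\ell=\lfloor\log N/\log g\rfloor,\qquad\Gamma=2\exp\Big(\frac{2g}{\rho(g-1)}\Big).$$

**Lemma 8.** *If $2\Gamma b^\ell\le\rho$, then $\mathbb E\nu_n(f)=\mathbb E\eta_n^N(f)\le\Gamma\eta_n(f)$ for all $n$ and all $f\ge0$.*

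*Proof.* The hypothesis forces $\ell\ge1$. Put $q=\max(0,n-\ell)$. For $q\le p\le n$, Lemmas 6 and 7, applied conditionally on $\mathcal F_{p-1}$, give
$$\mathbb E\,\phi_{p,n}(\eta_p^N)(f)\le\exp\big(2g^{n-p}/(\rho N)\big)\,\mathbb E\,\phi_{p,n}(\nu_p)(f).$$
We chain these inequalities and use $\sum_{k\le\ell}g^k\le Ng/(g-1)$ to get
$$\mathbb E\eta_n^N(f)\le\tfrac12\Gamma\,\mathbb E\,\phi_{q,n}(\nu_q)(f).$$
If $q=0$, the right side equals $\frac12\Gamma\eta_n(f)$. Otherwise, induction on $n$ and Lemma 6 give
$$\mathbb E\,\phi_{q,n}(\nu_q)(f)\le\eta_n(f)+\rho^{-1}\mathbb E\,\nu_q\big|Q_{q,n}(f-\eta_n(f))\big|\le\big(1+2\Gamma b^\ell/\rho\big)\eta_n(f)\le2\eta_n(f).\qquad∎$$

### 2.3. Proof of Theorem 1

*Upper bound.* The hypothesis of Lemma 8 holds for all $N$ beyond a threshold that depends on $(g,b,\alpha)$. Smaller values of $N$ are absorbed in the constant.

Assume $\eta_n(f)=0$ and keep $q=\max(0,n-\ell)$. Then
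$$\eta_n^N(f)=\phi_{q,n}(\nu_q)(f)+\sum_{p=q}^nD_p,\qquad D_p=\phi_{p,n}(\eta_p^N)(f)-\phi_{p,n}(\nu_p)(f).$$
With $k=n-p$, $u=Q_{p,n}f$ and $h=h_{p,n}$, we have
$$D_p=\frac1{\eta_p^N(h)}\Big(W_p(u)-\frac{\nu_p(u)}{\nu_p(h)}W_p(h)\Big).$$
By (1.2) and Lemmas 6 and 8,
$$\mathbb E\,W_p(u)^2\le\frac{\Gamma(gb^2)^k}N,\qquad\mathbb E\big[W_p(h)^2\mid\mathcal F_{p-1}\big]\le\frac{g^k\nu_p(h)}N,\qquad\mathbb E\,\nu_p|u|\le\Gamma b^k.$$
Since $h\ge\rho$, it follows that $\mathbb E|D_p|\le2\Gamma\rho^{-3/2}(gb^2)^{k/2}/\sqrt N$.

The term $\phi_{q,n}(\nu_q)(f)$ vanishes if $q=0$. Otherwise its $L^1$ norm is at most $\Gamma b^\ell/\rho$, and $b^\ell\le\sqrt g\,(gb^2)^{\ell/2}/\sqrt N$. Altogether,
$$\mathbb E|\eta_n^N(f)|\le\frac{C(g,b,\alpha)}{\sqrt N}\sum_{k=0}^{\ell}g^{k(1/2-\theta)}.$$
This gives the three stated rates.

*Lower bound.* Take $E=\{0,1\}$, unnormalized potentials $G_j(0)=1$ and $G_j(1)=g$, and $k=\lceil\log N/\log g\rceil$. Choose $\eta_0$ so that $x_j:=\eta_j(\{1\})=1/(1+g^{k-j})$. Let $M_j=b\,\mathrm{Id}+(1-b)\eta_j$.

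The proportions $y_j=\eta_j^N(\{1\})$ satisfy
$$\mathbb E[y_{j+1}\mid\mathcal F_j]=(1-b)x_{j+1}+\frac{bgy_j}{1+(g-1)y_j}.$$
The right side is increasing and concave in $y_j$. Repeated use of Jensen's inequality gives $\mathbb E[y_k\mid y_0=0]\le\phi_{0,k}(\delta_0)(\{1\})$.

Let $f=\frac12-1_{\{1\}}$, so that $\eta_k(f)=0$. Then $Q_{0,k}f=b^k(d\eta_k/d\eta_0)f$, whose value at $0$ is $b^k/(4(1-x_0))$. Also, $\eta_0(h_{0,k})=1$ implies $h_{0,k}(0)\le1/(1-x_0)$. Hence
$$\mathbb E[\eta_k^N(f)\mid y_0=0]\ge\phi_{0,k}(\delta_0)(f)\ge b^k/4\ge bN^{-\theta}/4.$$
The claim follows because $\mathbb P(y_0=0)=(1+g^{-k})^{-N}\ge1/\mathrm e$. ∎

## 3. Interacting simulated annealing models

Assume here that $0<v:=\operatorname{osc}(V)<\infty$. Let $K$ be an $m$-reversible proposal. Let $K_\beta$ be the Metropolis kernel that accepts a move from $x$ to $y$ with probability $\mathrm e^{-\beta(V(y)-V(x))_+}$. It is $\mu_\beta$-reversible.

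Suppose that $\operatorname{dob}(K_\beta^{k_0})\le1-\delta_\beta$, with $\delta_\beta>0$. Under the assumption $K^{k_0}(x,\cdot)\ge\delta\nu$ of [11], one may take $\delta_\beta=\delta\mathrm e^{-k_0\beta v}$, since $K_\beta\ge\mathrm e^{-\beta v}K$.

**Corollary 9.** *Let $(\beta_n)$ be a deterministic schedule with increments in $[0,\Delta]$, and let $c,\Delta>0$. Use the kernels $M_n=K_{\beta_n}^{k_0q_n}$, with $q_n\ge\max(2,c/\delta_{\beta_n})$. Then, for $N\ge2$ and $\operatorname{osc}(f)\le1$,*
$$\sup_n\mathbb E|\eta_n^N(f)-\mu_{\beta_n}(f)|\le C(c,\Delta v)\,r_\theta(N),\qquad\theta=\frac c{\Delta v}.$$

*Proof.* Condition (0.1) holds with $g=\mathrm e^{\Delta v}$ and $b=\mathrm e^{-c}$. Since $\lfloor q_n/2\rfloor\ge q_n/3$, the kernel $P=K_{\beta_n}^{k_0\lfloor q_n/2\rfloor}$ satisfies $\operatorname{dob}(P)\le\mathrm e^{-c/3}$. By Lemma 4, $P^2$, and hence $M_n$, is minorized by $(1-\mathrm e^{-c/3})^2\mu_{\beta_n}$. Now apply Theorem 1. ∎

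The tuning rule in Theorem 2 of [11] asks for $c>\Delta v+\log2$, and yields exponential bounds. For the mean error, $c>\Delta v/2$ already gives the rate $N^{-1/2}$, and every $c>0$ gives uniform convergence.

## 4. Adaptive temperature schedules

### 4.1. A class of adaptive particle models

Our proof of Theorem 3 allows more general adaptation. For each $\beta$, let $\mathcal M_\beta$ be a set of $\mu_\beta$-invariant kernels. A scheme started at $\beta_0^N=0$ is *admissible* if it chooses, $\mathcal F_n$-measurably, an increment $\Delta_{n+1}^N\in[0,\infty)$ and a kernel $M_{n+1}^N\in\mathcal M_{\beta_{n+1}^N}$, subject to
$$\eta_n^N(G_{n+1}^N)\ge\varepsilon. \tag{4.1}$$
We define $J$ by (0.3), with $\mathcal A_j=\bigcup\{\mathcal M_\beta:j\le s(\beta)<j+1\}$.

Any increment not exceeding the root of (0.2) is allowed. Examples are an increment truncated at a final temperature, and an effective sample size rule capped by (0.2). Proposal parameters may also be tuned from the particles.

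### 4.2. A perturbation analysis

Put $T_0u=u-\inf u$ and $T_1u=\sup u-u$. If $c\in[\inf u,\sup u]$, then $u-c$ is a convex combination of $T_0u$ and $-T_1u$. So, for any finite signed measure $\xi$,
$$|\xi(G(u-c))|\le\max_{i=0,1}|\xi(G\,T_iu)|. \tag{4.2}$$
This is already enough for the simplified model.

*Proof of Theorem 2.* Write $\xi=\eta_{n-1}^N-\eta_{n-1}$, $G=\mathrm e^{-(\beta_n-\beta_{n-1})V}$ and $u=M_{\beta_n}f$. The function $G_n^N-G$ has constant sign, and $\eta_{n-1}^N(G_n^N)=\eta_{n-1}(G)=\varepsilon$. Hence, for some random $c\in[\inf u,\sup u]$,
$$\eta_{n-1}^N\big((G_n^N-G)u\big)=c\,\eta_{n-1}^N(G_n^N-G)=-c\,\xi(G).$$
It follows that $\nu_n(f)-\eta_n(f)=\xi(G(u-c))/\varepsilon$.

The two functions $G\,T_iu$ are deterministic, with oscillation at most $b_n\operatorname{osc}(f)$. Let $d_n=\sup_{\operatorname{osc}(f)\le2}\|\eta_n^N(f)-\eta_n(f)\|_p$. By (4.2), (1.2) and $\max(x,y)^p\le x^p+y^p$,
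$$d_0\le B_p/\sqrt N,\qquad d_n\le B_p/\sqrt N+2^{1/p}(b_n/\varepsilon)\,d_{n-1}.$$
Iteration gives the theorem. ∎

From now on the scheme is admissible, all kernels satisfy $\operatorname{dob}(M)\le b$ with $0<b<\varepsilon$, and $J<\infty$. Fix $f:E\to[0,1]$ and set
$$\mathcal G=\{\mathrm e^{-\Delta V}:\Delta\ge0\},\qquad\mathcal H_0=\mathcal G\cup\{f\}.$$
An *elementary map* over a set of kernels $\mathcal A$ is a map
$$Ah=b^{-1}G\,T_i(Mh),\qquad G\in\mathcal G,\quad i\in\{0,1\},\quad M\in\mathcal A.$$
It sends $[0,1]$-valued functions to $[0,1]$-valued functions. Let $\mathcal H_k(\mathcal A)$ consist of the functions obtained from $\mathcal H_0$ by at most $k$ such maps.

**Lemma 10.** *Let $\mathcal A$ be totally bounded. Then every $\mathcal H_k(\mathcal A)$ is separable for the uniform norm. For $0<r\le1$ we have $\mathsf N(\mathcal H_0,r)\le3r^{-2}$ and, for $k\ge1$,*
$$\mathsf N(\mathcal H_k(\mathcal A),2r)\le(k+1)\;\mathcal N(\mathcal A,br/k)^k\;\big(4r^{-3}(3/b)^{3k}\big)^{k+1}.$$

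*Proof.* We first discretize the kernels. Let $A$ and $A'$ have the same $G$ and $i$, and kernels $M$ and $M'$. Let $h,h'$ be $[0,1]$-valued. Both $T_i(Mh)$ and $T_i(M'h')$ have infimum $0$, so (O) applies to their difference. This gives
$$\max\big(\|Ah-A'h'\|_\infty,\operatorname{osc}(Ah-A'h')\big)\le\operatorname{osc}(h-h')+b^{-1}\operatorname{dob}(M-M'). \tag{4.3}$$
Take a $(br/k)$-net of $\mathcal A$, contained in $\mathcal A$, with at most $\mathcal N(\mathcal A,br/k)$ elements. By (4.3), replacing each kernel by a nearby element of the net moves a function of $\mathcal H_k(\mathcal A)$ by at most $r$ in the uniform norm. There are at most $(k+1)\mathcal N(\mathcal A,br/k)^k$ resulting sequences of kernels.

Separability also follows from (4.3). Indeed, changing $G$ to $G'$ moves $Ah$ by at most $\|G-G'\|_\infty$, and $\Delta\mapsto\mathrm e^{-\Delta V}$ is continuous on $(0,\infty)$ for the uniform norm.

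Next we cover $\mathcal G$. This class is totally ordered, so $\pi((G-G')^2)\le|\pi(G)-\pi(G')|$. Sorting its elements by the value of $\pi(G)$ gives $\mathsf N(\mathcal G,r)\le\lceil r^{-2}\rceil\le2r^{-2}$. The bound for $\mathcal H_0$ follows.

Finally, fix a kernel $M$ and a class $\mathcal H$. Let $\mathcal H'$ be the image of $\mathcal H$ under all elementary maps with kernel $M$. Its elements have the form $G\min(1,|Mh-c|/b)$, with $c\in[0,1]$. Given $\pi$ and $t\in(0,1]$, approximate each ingredient within $t$:

- $G$ in $L^2(\pi)$;
- $h$ in $L^2(\pi M)$;
- $c$ in a grid of at most $2/t$ points.

By Jensen's inequality, the total error in $L^2(\pi)$ is at most $t+2t/b$. Hence
$$\mathsf N(\mathcal H',3t/b)\le4t^{-3}\,\mathsf N(\mathcal H,t).$$
Start from $t_0=r(b/3)^k$ and iterate along a fixed sequence of at most $k$ kernels. The resulting class is covered by $(4t_0^{-3})^{k+1}$ balls of radius $r$. Together with the first step, this proves the lemma. ∎

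The quantity $J$ controls the kernels only on bounded ranges of $s$, whereas $s(\beta_n^N)$ may make large jumps. The next lemma uses the fact that a large jump requires a large error on $\mathcal G$. Set
$$a=\frac{2b}{\varepsilon+b}=1-\frac1\kappa,\qquad w=\Big\lceil\log\frac2{\varepsilon-b}\Big\rceil,\qquad j_n=\lfloor s(\beta_n^N)\rfloor,$$
$$\xi_n=\eta_n^N-\mu_{\beta_n^N},\qquad\mathcal H_{n,k}=\mathcal H_k(\mathcal A_{j_n}\cup\dots\cup\mathcal A_{j_n+kw}).$$
The class $\mathcal H_{n,k}$ is random only through the integer $j_n$, which is $\mathcal F_{n-1}$-measurable.

**Lemma 11.** *For all $n,k\ge0$, almost surely,*
$$\|\xi_{n+1}\|_{\mathcal H_{n+1,k}}\le\|W_{n+1}\|_{\mathcal H_{n+1,k}}+a\,\|\xi_n\|_{\mathcal H_{n,k+1}}.$$

*Proof.* Let $h\in\mathcal H_{n+1,k}$, $G=G_{n+1}^N$ and $u=M_{n+1}^Nh$. By invariance, $c:=\mu_{\beta_{n+1}^N}(h)=\mu_{\beta_{n+1}^N}(u)$. Since $\mu_{\beta_{n+1}^N}=\Psi_G(\mu_{\beta_n^N})$, we have $\mu_{\beta_n^N}(G(u-c))=0$. Therefore $\xi_{n+1}(h)=W_{n+1}(h)+R$, where
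$$R=\Psi_G(\eta_n^N)(u)-c=\frac{\xi_n(G(u-c))}{\eta_n^N(G)}.$$

Suppose first that $\mu_{\beta_n^N}(G)\ge(\varepsilon-b)/2$. The increment of $s$ equals $-\log\mu_{\beta_n^N}(G)$, so $j_n\le j_{n+1}\le j_n+w$. Thus $M_{n+1}^N$ and all kernels used to build $h$ belong to $\mathcal A_{j_n}\cup\dots\cup\mathcal A_{j_n+(k+1)w}$. It follows that $b^{-1}G\,T_iu\in\mathcal H_{n,k+1}$ for $i=0,1$. By (4.1) and (4.2),
$$|R|\le(b/\varepsilon)\|\xi_n\|_{\mathcal H_{n,k+1}}\le a\|\xi_n\|_{\mathcal H_{n,k+1}}.$$

In the remaining case, (4.1) gives $\xi_n(G)>(\varepsilon+b)/2$. Since $G\in\mathcal H_0\subset\mathcal H_{n,k+1}$,
$$|R|\le\operatorname{osc}(u)\le b\le a\,\xi_n(G)\le a\|\xi_n\|_{\mathcal H_{n,k+1}}.\qquad∎$$

### 4.3. Nonasymptotic convergence results

The following statement contains Theorem 3, since adding a constant to $f$ does not change $\xi_n(f)$.

**Theorem 12.** *Consider an admissible scheme whose kernels have Dobrushin coefficients at most $b\in(0,\varepsilon)$, with $J<\infty$. For all $n\ge0$, $N\ge1$ and $y\ge0$,*
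$$\mathbb P\Big(\sqrt N\,\|\xi_n\|_{\mathcal H_0}>\Lambda+\kappa\sqrt{y/2}\Big)\le\mathrm e^{-y}.$$
*Consequently, for $p\ge1$, the $L^p$ norm of $\|\xi_n\|_{\mathcal H_0}$ is at most $\Lambda_p/\sqrt N$, where $\Lambda_p=\Lambda+\kappa\sqrt p$.*

*Proof.* Since $\xi_0=W_0$, Lemma 11 gives
$$\|\xi_n\|_{\mathcal H_0}\le\sum_{k=0}^na^kS_k,\qquad S_k=\|W_{n-k}\|_{\mathcal H_{n-k,k}}.$$
A union of $kw+1$ sets $\mathcal A_j$ has covering number at most $(kw+1)\sup_j\mathcal N(\mathcal A_j,\cdot)$. We insert this in Lemma 10 and use $\log(kw+1)\le kw$. After the change of variable $u=r/k$ in the kernel term, we obtain
$$I(\mathcal H_{n-k,k})\le I_k:=C\Big(k^{3/2}J+(k+1)\sqrt{w+\log(3/b)}\Big).$$

Let $Y_k=S_k-CI_k/\sqrt N$. Lemma 5, applied conditionally on $\mathcal F_{n-k-1}$, yields $\mathbb E\,\mathrm e^{tY_k}\le\mathrm e^{t^2/(8N)}$. The weights $a^k/\kappa$ have sum at most $1$. By convexity, $Y=\sum_{k\le n}a^kY_k$ therefore satisfies $\mathbb E\,\mathrm e^{tY/\kappa}\le\mathrm e^{t^2/(8N)}$. Chernoff's bound gives
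$$\mathbb P\big(Y>\kappa\sqrt{y/(2N)}\big)\le\mathrm e^{-y}.$$

It remains to bound $\sum_ka^kI_k$. We have
$$\sum_kk^{3/2}a^k\le C\kappa^{5/2},\qquad\sum_k(k+1)a^k=\kappa^2,\qquad w\le1+\log(\kappa/b)\le\kappa+\log(1/b).$$
Thus $C\sum_ka^kI_k\le\Lambda$, once the universal constant in $\Lambda$ is large enough. The moment bound follows because a standard exponential variable has $L^p$ norm at most $p$. ∎

We now compare the particles with deterministic targets.

**Corollary 13.** *Assume the hypotheses of Theorem 3, and let $p\ge1$.*

*(i) Fix $\beta_*>0$, and truncate the increments given by (0.2) so that $\beta_n^N\le\beta_*$. For every $n\ge\max\big(1,\,2s(\beta_*)/\log(1/\varepsilon)\big)$,*
$$\|\eta_n^N(f)-\mu_{\beta_*}(f)\|_p\le\Big(1+\frac1{\sqrt\varepsilon-\varepsilon}\Big)\frac{\Lambda_p}{\sqrt N}.$$

*(ii) Without truncation, $\|\eta_n^N(f)-\eta_n(f)\|_p\le(1+n/\varepsilon)\Lambda_p/\sqrt N$.*

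*Proof.* As long as no truncation has occurred,
$$Z(\beta_n^N)=\prod_{j<n}\mu_{\beta_j^N}(G_{j+1}^N)=\prod_{j<n}\big(\varepsilon-\xi_j(G_{j+1}^N)\big). \tag{4.4}$$
Let $\bar\xi=n^{-1}\sum_{j<n}\|\xi_j\|_{\mathcal G}$. By Theorem 12, $\|\bar\xi\|_p\le\Lambda_p/\sqrt N$.

(i) On the event $\{\beta_n^N<\beta_*\}$, the arithmetic–geometric mean inequality gives
$$\varepsilon^{n/2}\le Z(\beta_*)\le Z(\beta_n^N)\le(\varepsilon+\bar\xi)^n.$$
The indicator of this event is therefore at most $\bar\xi/(\sqrt\varepsilon-\varepsilon)$. It also dominates $|\mu_{\beta_n^N}(f)-\mu_{\beta_*}(f)|$. We conclude with Theorem 12.

(ii) For $\beta\le\beta'$ we have $\mu_\beta\ge(Z(\beta')/Z(\beta))\mu_{\beta'}$. Hence $\|\mu_{\beta_n^N}-\eta_n\|_{\rm tv}\le1-\min(x,1/x)$, with $x=Z(\beta_n^N)/\varepsilon^n$. By (4.4), $x=\prod_jx_j$, where $x_j=1-\xi_j(G_{j+1}^N)/\varepsilon>0$. So
$$\min(x,1/x)\ge\prod_j\min(x_j,1/x_j)\ge1-\sum_j|x_j-1|\ge1-n\bar\xi/\varepsilon.$$
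We conclude in the same way. ∎

By (i), if the algorithm runs for twice the ideal number of steps, the population size needed for a given accuracy does not depend on the number of temperatures. We do not claim that the linear growth in (ii) is optimal.

We return to the Metropolis kernels of Section 3. Let $\tau(\beta)\ge1$ be a measurable integer-valued function with $\operatorname{dob}(K_\beta^{\tau(\beta)})\le1/2$, for instance $\tau(\beta)=k_0\lceil1/\delta_\beta\rceil$. Put
$$t(\beta)=1+\log(1+\beta v),\qquad\omega(\beta)=1+\log\big(\tau(\beta)t(\beta)\big),\qquad q(\beta)=\tau(\beta)\Big\lceil\log_2\frac{2\omega(\beta)}\varepsilon\Big\rceil.$$

**Corollary 14.** *In the fully adaptive model with $M_\beta=K_\beta^{q(\beta)}$, for all $n\ge0$, $N\ge1$, $y\ge0$ and $\operatorname{osc}(f)\le1$,*
$$\mathbb P\left(|\eta_n^N(f)-\mu_{\beta_n^N}(f)|>C\sqrt{\frac{\log(3/\varepsilon)+y}N}\right)\le\mathrm e^{-y}.$$

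*Proof.* Take $b=\varepsilon/2$, so that $\kappa=3$ and $\operatorname{dob}(M_\beta)\le b/\omega(\beta)\le b$. It suffices to prove that $J\le C\sqrt{\log(3/\varepsilon)}$.

For $0\le z\le v$ we have $|\partial_\beta\mathrm e^{-\beta z}|\le z/(1+\beta z)\le t'(\beta)$. Hence $\|\delta_xK_\beta-\delta_xK_{\beta'}\|_{\rm tv}\le|t(\beta)-t(\beta')|$. Telescoping gives, for every integer $q$,
$$\operatorname{dob}(K_\beta^q-K_{\beta'}^q)\le2q\,|t(\beta)-t(\beta')|.$$

Fix $u\in(0,1]$. The kernels with $\omega(\beta)\ge2/u$ form a set of diameter at most $bu$. For the others, $t(\beta)\le\mathrm e^{2/u}$ and $q(\beta)\le q_*:=4\mathrm e^{2/u}/(u\varepsilon)$. Group them by the value of $q(\beta)$, and then by intervals of length $bu/(2q_*)$ for $t(\beta)$. The whole family is thus covered by at most
$$1+q_*\big(1+2q_*\mathrm e^{2/u}/(bu)\big)$$
sets of diameter at most $bu$. The logarithm of this number is at most $C(1/u+\log(1/\varepsilon))$. Integrating its square root gives the bound on $J$. ∎

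With $\delta_\beta=\delta\mathrm e^{-k_0\beta v}$, this rule uses $O(\log\beta)$ blocks of $\tau(\beta)$ moves per step as $\beta\to\infty$. To guarantee in the same way the condition $b_ng_n(1+c_n)<1$, which [11] imposes on the simplified model, one needs a number of blocks of order at least $(\beta_n-\beta_{n-1})v$.

### 4.4. On the sharpness of the assumptions

All three examples below concern the fully adaptive model with the rule (0.2).

**Proposition 15.**

*(i) Let $\varepsilon<b<1$. There is a model with $\operatorname{dob}(M_\beta)=b$ and $J=0$, and there are constants $c,\gamma>0$, such that for all $N$,*
$$\sup_n\sup_{0\le f\le1}\mathbb P\big(\xi_n(f)\ge\varepsilon/2\big)\ge cN^{-\gamma}.$$

*(ii) Let $0<b<1$, and let $D\le N$ be positive integers. There is a finite model with $\operatorname{dob}(M_\beta)\le b$ and $J\le\sqrt D$, and a function $0\le f\le1$, such that $\mathbb E\,\xi_1(f)\ge\frac b5\sqrt{D/N}$.*

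*(iii) There is a model with $\operatorname{dob}(M_\beta)=0$, and there are functions $0\le f_n\le1$, such that for each $N$,*
$$\lim_{n\to\infty}\mathbb E|\eta_n^N(f_n)-\eta_n(f_n)|=1/2.$$

Part (i) excludes time-uniform exponential concentration above the threshold. Part (ii), with $D=N$, shows that Dobrushin coefficients alone cannot control the fully adaptive model, although they do control the simplified one. Part (iii) shows that the bound in Corollary 13(ii) cannot be made uniform in $n$.

## Appendix

### A.1. Proof of Lemma 4

Let $\eta(f)=0$ and $|h|\le1$. Let $c$ be the midpoint of the range of $Ph$. Then $\eta(h\,Pf)=\eta(f(Ph-c))\le d\,\eta|f|$, which proves the first assertion.

For the second, let $k_x$ be the density of the part of $\delta_xP$ that is absolutely continuous with respect to $\eta$. Fix $x$, and let $S$ be an $\eta$-null set carrying the singular part of $\delta_xP$. By invariance, $P(y,S)=0$ for $\eta$-almost every $y$. For such $y$, the measure $\delta_xP\wedge\delta_yP$ is absolutely continuous and has mass at least $1-d$. Hence
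$$Pk_x(y)\ge\eta(k_xk_y)\ge\eta(k_x\wedge k_y)^2\ge(1-d)^2.$$
For $f\ge0$, reversibility then gives $P^2f(x)\ge\eta(k_xPf)=\eta(fPk_x)\ge(1-d)^2\eta(f)$. ∎

### A.2. Proof of Proposition 15

**(i)** Take $E=(0,1]$ with Lebesgue measure, $V(x)=x$ and $M_\beta=b\,\mathrm{Id}+(1-b)\mu_\beta$. Then $\operatorname{dob}(M_\beta-M_{\beta'})=0$, so $J=0$.

Let $n$ be the least integer with $(\varepsilon/b)^n\le1/(2\mathrm eN)$. Put $R=4/\varepsilon$, $\delta=R^{-n}$ and $A=(0,\delta]$. By (1.1),
$$\mathbb E[\eta_{j+1}^N(A)\mid\mathcal F_j]\ge(b/\varepsilon)\,\mathrm e^{-\delta\Delta_{j+1}^N}\eta_j^N(A).$$
Define $Y_j=(\varepsilon/b)^j\mathrm e^{\delta\beta_j^N}\eta_j^N(A)$ and $\sigma=\inf\{j:\beta_{j+1}^N>R^n\}$. Since $\beta_{j+1}^N$ is $\mathcal F_j$-measurable, $\sigma$ is a stopping time, and $Y_{j\wedge\sigma}$ is a submartingale bounded by $\mathrm e$.

The event $B=\{\zeta_0^1\in A\}$ has probability $\delta$, and $Y_0\ge1/N$ on $B$. Therefore
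$$1/N\le\mathbb E[Y_{n\wedge\sigma}\mid B]\le\mathrm e(\varepsilon/b)^n+\mathrm e\,\mathbb P(\sigma<n\mid B).$$
It follows that $\mathbb P(\beta_n^N>R^n)\ge\delta/(2\mathrm eN)$. So there is a deterministic $j<n$ such that
$$\mathbb P\big(\beta_j^N\le R^j,\ \beta_{j+1}^N>R^{j+1}\big)\ge\frac{\delta}{2\mathrm eNn}\ge cN^{-\gamma}.$$
The last inequality holds because $n=O(1+\log N)$.

Let $f=\exp(-(R^{j+1}-R^j)V)$. On the event just displayed, (0.2) gives $\eta_j^N(f)\ge\varepsilon$. The function $Z(\beta)=(1-\mathrm e^{-\beta})/\beta$ is log-convex, so on the same event
$$\mu_{\beta_j^N}(f)\le Z(R^{j+1})/Z(R^j)\le2/R=\varepsilon/2.$$
Hence $\xi_j(f)\ge\varepsilon/2$ there.

**(ii)** We let the first temperature encode the initial population. Take $E=\{1,\dots,D\}\times\{0,1\}$ with the uniform measure, and $f(x,z)=z$. Let $V=1+\lambda U$, where $\lambda>0$ and $U$ is a bijection from $E$ onto $\{(N+1)^i:0\le i<2D\}$.

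There are finitely many $N$-point empirical measures $\nu$, and the numbers $\nu(U)$ are distinct. By the implicit function theorem, the root of $\nu(\mathrm e^{-\beta V})=\varepsilon$ satisfies
$$\beta(\nu)=\log(1/\varepsilon)\big(1-\lambda\nu(U)\big)+O(\lambda^2).$$
So $\nu\mapsto\beta(\nu)$ is injective for small $\lambda$.

For $S\subset\{1,\dots,D\}$, let $F_S$ be the deterministic kernel that flips $z$ when $x\in S$. If $\beta=\beta(\nu)$, let $P_\beta$ be the Metropolis kernel for $\mu_\beta$ with proposal $F_S$, where $S=\{x:\nu(x,0)>\nu(x,1)\}$. For all other $\beta$, let $P_\beta=F_\emptyset$. Set $M_\beta=bP_\beta+(1-b)\mu_\beta$.

As $\lambda\to0$, the rejection probabilities are $O(\lambda)$. The family $(M_\beta)$ is then covered by $2^D$ sets of diameter $O(\lambda)$. It is also covered by finitely many sets of diameter $0$, whose number does not depend on $\lambda$. Hence $\limsup_{\lambda\to0}J\le\sqrt{D\log2}$. Moreover,
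$$\lim_{\lambda\to0}\mathbb E\,\xi_1(f)=\frac b{2N}\sum_{x=1}^D\mathbb E|X_x|,\qquad X_x=N\big(\eta_0^N(x,1)-\eta_0^N(x,0)\big).$$
With $r=N/D\ge1$, we have $\mathbb EX_x^2=r$ and $\mathbb EX_x^4\le r+3r^2\le4r^2$. Hölder's inequality gives $\mathbb E|X_x|\ge\sqrt r/2$. The limit is thus at least $\frac b4\sqrt{D/N}$, and any sufficiently small $\lambda$ proves the claim.

**(iii)** Take $E=(0,\infty)$, $m(dx)=\mathrm e^{-x}dx$, $V(x)=x$ and $M_\beta(x,\cdot)=\mu_\beta$. Given $\mathcal F_{n-1}$, the variables $(1+\beta_n^N)\zeta_n^i$ are independent standard exponentials. By scaling in (0.2), the ratios $\Delta_{n+1}^N/(1+\beta_n^N)$ are independent, identically distributed and nonconstant.

Thus $\log(1+\beta_n^N)$ is a nondegenerate random walk. The concentration function of such a walk tends to zero, so
$$|\log(1+\beta_n^N)-\log(1+\beta_n)|\to\infty\quad\text{in probability.}$$
With probability tending to $1$, all $N$ particles therefore lie on the same side of the median of $\eta_n$. Take for $f_n$ the indicator of the points below that median. ∎
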